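\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\def\ep{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\mr{\mathbb{R}}
\def\mz{\mathbb{Z}}
\def\mn{\mathbb{N}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\f{f_\ep^{\om,x}}
\def\fb{\underline f^{\om,x}}

\title[A short proof of the two scale lower bound]{A Short Proof of the Two Scale Lower Bound for Random Non-Convex Homogenization}
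\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berlyand, Sandier and Serfaty which bounds a random non-convex two-scale energy from below by an infinite cell problem. No Young measure on micropatterns is constructed. Near each point we record only the functional and the amount of energy in each unit cell. These data lie in a product of compact intervals, so there is no tightness to prove, and Fatou's lemma turns almost every limiting record into a competitor for the cell problem. The compactness condition (M) on the functionals and the continuity of the translations turn out to be unnecessary.
\end{abstract}
\maketitle

\noindent
{\bf keywords:} stochastic homogenization, $\Gamma$-convergence, cell problem, ergodic theorem\\
{\bf MSC classification:} 35B27, 49J45, 37A30

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of Berlyand, Sandier and Serfaty \cite[Theorem~1]{bss}, a lower bound for random two-scale energies in which no convexity is assumed.

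For convex integral functionals with stationary ergodic coefficients, the homogenized energy was identified by Dal Maso and Modica \cite{dmm1,dmm2}. Non-convex integrands are treated for instance in \cite{muller,dg}. When the energy also contains a singular perturbation, minimizers may form patterns at a scale of their own. Alberti and M\"uller \cite{am} described such patterns by Young measures on micropatterns, which are probability measures on blown-up profiles. Sandier and Serfaty \cite{ss1,ss2}, on a suggestion of Varadhan, combined such measures with the multiparameter ergodic theorem into a general method for lower bounds (see also \cite[Section~5.1]{serfaty}). In \cite{bss} this method is extended to functionals which oscillate randomly at the scale of the patterns.

The energies in question have the form
\begin{equation}\label{energy}
E_\ep^\om(u)=\dashint_G \f\Big(u,\frac x\ep\Big)\,dx,
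\end{equation}
where $\f(u,y)$ is the local energy of $u$ near the microscopic point $y$. It is stationary in the random parameter $\om$, depends on the slow variable $x$, and $\Gamma$-converges to some $\fb$ as $\ep\to0$. Informally, the theorem (Theorem~\ref{main} below) makes two almost sure assertions. First, the functionals seen from the points of $G$ become distributed like $\fb$. Second, $\liminf_\ep E_\ep^\om(u_\ep)$ is at least the mean of $\alpha(\fb)$, where
\begin{equation}\label{alpha}
\alpha(f):=\inf_{u}\ \limsup_{R\to+\infty}\dashint_{B_R}f(u,y)\,dy
\end{equation}
is the infinite cell problem.

The proof in \cite{bss} goes through the joint law of the position, the translated functional and the translated profile. It requires a compactness theorem for the functionals, tightness of these laws by a criterion of Lesigne, continuity of the translations of functionals, and invariance of the limit law. A discretization in the slow variable then identifies the law of the functionals.

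Our observation is that \eqref{alpha} asks for one good profile for each functional, and not for a law on profiles. We therefore forget the profile and keep only the numbers $m_k$, $k\in\mz^n$, giving its energy in the unit cells. The space $[0,+\infty]^{\mz^n}$ is compact, so a limit law exists at no cost, and the ergodic theorem is applied to the shift on this space. Profiles appear only afterwards, one at a time: a point in the support of the limit law is approached along a sequence of centers, and along these centers coercivity and Fatou's lemma produce a competitor in \eqref{alpha}. In the first assertion we keep the local averaging of \cite{bss}, but Fubini's theorem replaces the discretization. Apart from general measure theory, the only result we quote is the pointwise ergodic theorem.

The closest earlier argument is \cite[Section~1.3, Example~1]{ss1}. There the abstract method is applied to positive measures, and it is noted that the support of the limit law provides good centering sequences. Forming a shift-invariant measure on a compact sequence space is the device of Furstenberg's correspondence principle \cite{furstenberg}. Passing to the limit in the energy first, and blowing up the functions afterwards at well-chosen points, is the order of operations in the method of Fonseca and M\"uller \cite{fm}.

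Section~\ref{setting} contains the setting and the whole proof. We take coercivity in the sequential sense in which it is used in the proof of \cite{bss} and assumed in \cite{ss1}. The definition printed in \cite{bss} is slightly weaker. In Section~\ref{coercivity} we show that the lower bound can fail under that literal wording, and that it holds under it for configurations of locally finite energy.

\section{Abstract Setting}\label{setting}

\subsection{A compact space of functionals}

Let $(X,d_X)$ be a Polish space on which $\mr^n$ acts by maps $\theta_y$. An {\em integrand} is a lower semicontinuous function $f:X\times\mr^n\to[0,+\infty]$. We give $X\times\mr^n$ the distance $\rho((u,y),(u',y'))=d_X(u,u')+|y-y'|$ and fix a dense sequence $(z_i)_{i\ge1}$ in it. The Yosida regularizations of $f$ are
$$R_\lambda f(z)=\inf_{z'}\big(f(z')+\lambda\rho(z,z')\big),\qquad\lambda\in\mn^*.$$

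\begin{lem}\label{yosida}
For every integrand $f$ and every $z\in X\times\mr^n$,
\begin{equation}\label{sup}
f(z)=\sup_{\lambda,i}\big(R_\lambda f(z_i)-\lambda\rho(z,z_i)\big).
\end{equation}
\end{lem}

\begin{proof}
The inequality $\ge$ follows from the definition of $R_\lambda$. Given $t<f(z)$, choose $r>0$ such that $f>t$ on the ball of radius $2r$ about $z$, and $\lambda\ge t/r$. Then $R_\lambda f(z_i)\ge t$ whenever $\rho(z,z_i)<r$. Let $z_i$ approach $z$.
\end{proof}

We may thus identify $f$ with the point $(R_\lambda f(z_i))_{\lambda,i}$ of the compact space $\K=[0,+\infty]^{\mn^*\times\mn^*}$. We metrize $\K$ by
$$d(p,q)=\sum_{\lambda,i\ge1}2^{-\lambda-i}\left|\frac{p_{\lambda,i}}{1+p_{\lambda,i}}-\frac{q_{\lambda,i}}{1+q_{\lambda,i}}\right|\le1,$$
where $\infty/(1+\infty)=1$. On integrands this is the distance used in \cite{bss}, which goes back to \cite{dmm1,dalmaso}. The right-hand side of \eqref{sup} defines a nonnegative function of $z$ for every point of $\K$, so we write $f(z)$ for any $f\in\K$. Being a supremum of continuous functions,
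\begin{equation}\label{lsc}
(f,u,y)\mapsto f(u,y)\quad\text{is lower semicontinuous on }\K\times X\times\mr^n.
\end{equation}

Define $\alpha$ on $\K$ by \eqref{alpha}, with $u$ ranging over $X$. The averages in \eqref{alpha} are Borel in $(f,u)$ and left continuous in $R$, so their $\limsup$ is Borel. The sets $\{\alpha<t\}$ are therefore analytic, and $\alpha$ is universally measurable \cite[Theorem~21.10]{kechris}. This gives a meaning to the integrals of $\alpha$ below.

\subsection{Stationarity and the other assumptions}

Let $G\subset\mr^n$ be a nonempty bounded open set. Let $(\Om,d\om)$ be a probability space with a measure preserving action $(\om,y)\mapsto\om+y$ of $\mr^n$. We consider integrands $\f$ indexed by $\ep>0$, $\om\in\Om$ and $x\in G$, and the energies \eqref{energy}. As usual, the action and the maps $(\om,x)\mapsto\f\in\K$ are understood to be jointly measurable. Translations act on integrands by $\theta_yf(u,y')=f(\theta_{-y}u,y'+y)$. We make the following assumptions.

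\begin{itemize}
\item[(H1)] {\em Stationarity.} For all $y$ we have $\theta_y\f=f_\ep^{\om+y,x}$, that is,
$$f_\ep^{\om+y,x}(\theta_yu,y')=\f(u,y+y').$$
\item[(H2)] {\em Uniform measurability.} For each $\delta>0$, the outer measure of
$$\Big\{x\in G\cap(G-h)\ \Big|\ \sup_\om d\big(\f,f_\ep^{\om,x+h}\big)>\delta\Big\}$$
tends to $0$ as $h\to0$, uniformly in $\ep$.
\item[(H3)] {\em Coercivity.} All the $\f$ are bounded below by a Borel function $f_0\ge0$ with the following property: a sequence $(v_i)$ in $X$ has a convergent subsequence as soon as
\begin{equation}\label{bounded}
\limsup_{i\to\infty}\int_{B_R}f_0(v_i,y)\,dy<+\infty\quad\text{for every }R>0.
\end{equation}
\end{itemize}

These are the assumptions of \cite{bss}; for (H3) see Section~\ref{coercivity}. (In the display corresponding to (H2) there, an unquantified $\theta_y$ appears. The condition is used and verified there with $y=0$.) That paper also assumes that $\theta$ is continuous, and imposes a property (M) which places the integrands in a compact set $\F$ on which $d$ metrizes $\Gamma$-convergence. We need neither.

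Since $d\le1$, assumption (H2) implies that the bounded nondecreasing function
\begin{equation}\label{sigma}
\sigma(\eta):=\sup_{\ep>0,\ |h|\le\eta}\left(|G\,\triangle\,(G-h)|+\int_{G\cap(G-h)}\sup_\om d\big(\f,f_\ep^{\om,x+h}\big)\,dx\right)
\end{equation}
tends to $0$ as $\eta\to0$. The integral is an upper integral if necessary.

We use the ergodic theorem in two classical forms.

\begin{itemize}
\item[(E1)] \cite[Theorem~7.2]{jko} If the action on $\Om$ is ergodic, $\psi:\Om\to\mr$ is bounded and measurable, and $B\subset\mr^n$ is any ball, then almost surely $\dashint_B\psi(\om+x/\ep)\,dx\to\int\psi$ as $\ep\to0$.
\item[(E2)] \cite{wiener}, \cite[Section~6.2]{krengel} Let $\M=[0,+\infty]^{\mz^n}$, and for $m\in\M$ let
$$\overline m=\limsup_{R\to+\infty}\frac1{|B_R|}\sum_{|k|\le R}m_k.$$
If $\nu$ is a shift-invariant probability measure on $\M$ with $\int m_0\,d\nu<+\infty$, then $\int\overline m\,d\nu=\int m_0\,d\nu$.
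\end{itemize}

\subsection{Probability measure on functionals and cell energies}

In this subsection and the next, we fix $\om\in\Om$ and a family $\{u_\ep\}$ in $X$. The energy density and the functional seen from $x\in G$ are
$$e_\ep(x)=\f\Big(u_\ep,\frac x\ep\Big),\qquad g_\ep(x)=\theta_{x/\ep}\f=f_\ep^{\om+x/\ep,x}.$$
We set $e_\ep=0$ outside $G$. For $x\in\mr^n$, the {\em cell energies} $m_\ep(x)\in\M$ are
$$m_{\ep,k}(x)=\int_{C_k}e_\ep(x+\ep y)\,dy,\qquad C_k=k+[0,1)^n,\quad k\in\mz^n.$$
All these maps are Borel, by \eqref{lsc} and Tonelli's theorem.

\begin{defi}
We let $Q_\ep^\om$ and $\Pi_\ep$ be the images of the normalized Lebesgue measure on $G$ under the maps
$$x\mapsto(x,g_\ep(x))\in\overline G\times\K\qquad\text{and}\qquad x\mapsto(g_\ep(x),m_\ep(x))\in\K\times\M$$
respectively.
\end{defi}

The measure $Q_\ep^\om$ is the one so denoted in \cite{bss}, and does not depend on $u_\ep$. Both measures live on compact metrizable spaces.

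\subsection{Passing to the limit}

Let $\ep_j\to0$ be a sequence along which $\Pi_{\ep_j}$ converges weakly to some $\Pi$. We first compare the energy with $\overline m$, and then $\overline m$ with the cell problem.

\begin{pro}\label{mean}
If $E_{\ep_j}^\om(u_{\ep_j})\to\ell<+\infty$, then $\Pi$-almost surely all the $m_k$ are finite, and $\int\overline m\,d\Pi\le\ell$.
\end{pro}

\begin{proof}
Let $\nu$ be the marginal of $\Pi$ on $\M$. We have $m_{\ep,k+l}(x)=m_{\ep,k}(x+\ep l)$, so shifting the indices by $l$ amounts to replacing $G$ by $G+\ep l$. Since $|G\,\triangle\,(G+\ep l)|\to0$, the measure $\nu$ is shift-invariant. By Tonelli's theorem,
$$\dashint_Gm_{\ep,0}(x)\,dx\le\frac1{|G|}\int_{\mr^n}e_\ep=E_\ep^\om(u_\ep).$$
Testing against $\min(m_0,N)$ and letting $N\to\infty$ gives $\int m_0\,d\nu\le\ell$. Both claims now follow from the invariance of $\nu$ and (E2).
\end{proof}

\begin{pro}\label{profile}
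If $(f,m)$ is in the support of $\Pi$ and all the $m_k$ are finite, then there exists $u\in X$ such that
\begin{equation}\label{cells}
\int_{C_k}f(u,y)\,dy\le m_k\quad\text{for every }k\in\mz^n.
\end{equation}
In particular $\alpha(f)\le\overline m$.
\end{pro}

\begin{proof}
{\em Step 1: choice of centers.} We measure the variation in the slow variable near $x\in G$ by
$$s_\ep(x)=\int_{\{y\,\mid\,x+\ep y\in G\}}d\big(g_\ep(x),f_\ep^{\om+x/\ep,\,x+\ep y}\big)\,e^{-|y|}\,dy.$$
By \eqref{sigma} and dominated convergence, $\int_Gs_\ep\le\int\sigma(\ep|y|)e^{-|y|}\,dy\to0$.

Fix $i\ge1$, and let $V_i\subset\K\times\M$ be the open ball of radius $1/i$ about $(f,m)$. Then $\liminf_j\Pi_{\ep_j}(V_i)\ge\Pi(V_i)>0$. On the other hand, the set of $x\in G$ for which $s_{\ep_j}(x)>2^{-i}$ or $B(x,i\ep_j)\not\subset G$ has measure tending to $0$ as $j\to\infty$. Hence there are a subsequence, relabeled $(\ep_i)$, and points $x_i$ such that
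\begin{equation}\label{centers}
\big(g_{\ep_i}(x_i),m_{\ep_i}(x_i)\big)\to(f,m),\qquad s_{\ep_i}(x_i)\le2^{-i},\qquad B(x_i,i\ep_i)\subset G.
\end{equation}

{\em Step 2: blow-up.} Let $v_i=\theta_{x_i/\ep_i}u_{\ep_i}$, and for $|y|<i$ let $f_{i,y}=f_{\ep_i}^{\om+x_i/\ep_i,\,x_i+\ep_iy}$. Since $\sum_is_{\ep_i}(x_i)<+\infty$, for almost every $y$ we have $d(g_{\ep_i}(x_i),f_{i,y})\to0$, and so $f_{i,y}\to f$. By (H1) and (H3),
\begin{equation}\label{blowup}
e_{\ep_i}(x_i+\ep_iy)=f_{i,y}(v_i,y)\ge f_0(v_i,y)\qquad\text{for }|y|<i.
\end{equation}
The integral of the left-hand side over $C_k$ tends to $m_k<+\infty$. Thus \eqref{bounded} holds, and after extraction $v_i$ converges to some $u\in X$. By \eqref{lsc} and \eqref{blowup},
$$f(u,y)\le\liminf_{i\to\infty}e_{\ep_i}(x_i+\ep_iy)\quad\text{for almost every }y,$$
and Fatou's lemma on $C_k$ gives \eqref{cells}. Finally, $B_R$ is covered by the cells $C_k$ with $|k|\le R+\sqrt n$, and $|B_{R+\sqrt n}|/|B_R|\to1$. Therefore $\limsup_R\dashint_{B_R}f(u,y)\,dy\le\overline m$.
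\end{proof}

\subsection{Lower bounds}

We can now state and prove the theorem of \cite{bss}.

\begin{theo}\label{main}
Assume (H1)--(H3), and that the action on $\Om$ is ergodic. Assume that $\f$ $\Gamma$-converges to integrands $\fb$ uniformly in $\om$ and $x$, in the sense that
$$\kappa_\ep:=\sup_{\om,x}d\big(\f,\fb\big)\to0\quad\text{as }\ep\to0.$$
Then for almost every $\om_0$ we have the weak convergence
\begin{equation}\label{limQ}
\lim_{\ep\to0}Q_\ep^{\om_0}=\dashint_G\int\delta_{(x,\fb)}\,d\om\,dx,
\end{equation}
and, for every family $\{u_\ep\}$ in $X$,
\begin{equation}\label{lower}
\liminf_{\ep\to0}E_\ep^{\om_0}(u_\ep)\ge\dashint_G\int\left(\inf_{u\in X}\ \limsup_{R\to+\infty}\dashint_{B_R}\fb(u,y)\,dy\right)d\om\,dx.
\end{equation}
\end{theo}

\begin{proof}
{\em Step 1: proof of \eqref{limQ}.} Let $\vp$ be $1$-Lipschitz on $\overline G\times\K$ for the sum of the two distances, with $|\vp|\le1$, and let $\eta>0$. For $|h|\le\eta$, a change of variables gives
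$$I_\ep:=|G|\int\vp\,dQ_\ep^{\om_0}=\int_{G-h}\vp\big(x+h,f_\ep^{\om_0+(x+h)/\ep,\,x+h}\big)\,dx.$$
Replace $G-h$ by $G$, replace $x+h$ by $x$ in the first argument of $\vp$ and in the slow variable, and then replace $f_\ep$ by $\underline f$. The total error is at most $\sigma(\eta)+|G|(\eta+\kappa_\ep)$. Averaging over $h\in B_\eta$, we find
\begin{equation}\label{average}
\left|I_\ep-\int_GJ_\ep(x,\om_0)\,dx\right|\le\sigma(\eta)+|G|(\eta+\kappa_\ep),
\end{equation}
where
$$J_\ep(x,\om_0)=\dashint_{B(x,\eta)}\vp\big(x,\underline f^{\om_0+x'/\ep,\,x}\big)\,dx'.$$
For each fixed $x$, (E1) shows that $J_\ep(x,\om_0)\to\int\vp(x,\fb)\,d\om$ for almost every $\om_0$. The set of pairs $(x,\om_0)$ where this holds is measurable, because $J_\ep$ is continuous in $\ep$. By Fubini's theorem, for almost every $\om_0$ the convergence holds for almost every $x$. Dominated convergence in \eqref{average} then gives, almost surely,
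$$\limsup_{\ep\to0}\left|I_\ep-\int_G\int\vp(x,\fb)\,d\om\,dx\right|\le\sigma(\eta)+|G|\eta.$$
Let $\eta\to0$ along a sequence, and let $\vp$ range over a countable set whose span is dense in $C(\overline G\times\K)$. This proves \eqref{limQ}.

{\em Step 2: proof of \eqref{lower}.} Fix $\om_0$ satisfying \eqref{limQ}, and suppose that the left-hand side $\ell$ of \eqref{lower} is finite. Choose $\ep_j\to0$ such that $E_{\ep_j}^{\om_0}(u_{\ep_j})\to\ell$ and, by compactness of $\K\times\M$, such that $\Pi_{\ep_j}\to\Pi$. By \eqref{limQ}, the marginal of $\Pi$ on $\K$ is the law of $\fb$. Since $\Pi$ is concentrated on its support, Propositions~\ref{mean} and~\ref{profile} yield
$$\dashint_G\int\alpha(\fb)\,d\om\,dx=\int\alpha(f)\,d\Pi\le\int\overline m\,d\Pi\le\ell.\qedhere$$
\end{proof}

\begin{remark}\rm
If all the $\f$ and $\fb$ lie in a set $\F\subset\K$, then \eqref{limQ} also holds as a weak convergence on $G\times\F$, which is the formulation of \cite{bss}. Indeed, it suffices to test against bounded Lipschitz functions, and these extend to $\overline G\times\K$.
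\end{remark}

\begin{remark}\rm
The Young measure on micropatterns carries information beyond Theorem~\ref{main}. For instance, \cite[Section~3]{bss} uses it to identify the macroscopic gradient. The proof above bypasses this measure and does not construct it.
\end{remark}

\section{On the coercivity assumption}\label{coercivity}

The definition of coercivity printed in \cite{bss} is the following.
\begin{itemize}
\item[(C)] For every function $C:(0,+\infty)\to(0,+\infty)$, the set of $u\in X$ such that $\dashint_{B_R}f_0(u,y)\,dy\le C(R)$ for all $R$ is compact.
\end{itemize}
The tightness proof of \cite{bss}, however, extracts a convergent subsequence from the bound \eqref{bounded} alone. It therefore uses (H3), which is also the form of the hypothesis in \cite[Section~1.3]{ss1}. In both applications in \cite{bss}, $f_0$ controls a Sobolev norm on each ball, and (H3) follows from Rellich's theorem and a diagonal argument.

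The two conditions differ only for configurations whose energy is infinite on some ball. Such configurations cannot be ignored, since $E_\ep^\om(u_\ep)$ gives no control outside $G/\ep$.

\begin{pro}
Suppose that in (H3) the function $f_0$ is only required to satisfy (C), the other hypotheses of Theorem~\ref{main} being unchanged.
\begin{itemize}
\item[i)] Almost surely, \eqref{limQ} holds, and \eqref{lower} holds for every family such that, for each $\ep$, the function $f_\ep^{\om_0,x}(u_\ep,\cdot)$ is locally integrable for some $x\in G$.
\item[ii)] For general families \eqref{lower} may fail, even if $\theta$ is continuous and property (M) of \cite{bss} holds.
\end{itemize}
\end{pro}

\begin{proof}
i) Coercivity was used only once, for the sequence $v_i$ in Proposition~\ref{profile}. By (H1), for any $a\in\mr^n$,
$$f_0(\theta_au_\ep,y)\le f_\ep^{\om_0+a,x}(\theta_au_\ep,y)=f_\ep^{\om_0,x}(u_\ep,a+y),$$
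so each $f_0(v_i,\cdot)$ is locally integrable. Together with \eqref{bounded}, this shows that $C(R)=1+\sup_i\dashint_{B_R}f_0(v_i,y)\,dy$ is finite, and (C) provides the convergent subsequence.

ii) Let $\Om$ be a single point, and let $X=\{o\}\cup(\mr^n\times\mn^*)\subset\mr^{n+1}$, where $o$ is the origin. Set $\theta_yo=o$ and $\theta_y(a,r)=(a-y,r)$. Let all the $\f$, as well as $\fb$ and $f_0$, be equal to the integrand
$$f(o,y)=1,\qquad f((a,r),y)=\begin{cases}0&\text{if }|y-a|\le r,\\+\infty&\text{otherwise.}\end{cases}$$
Then (H1) and (H2) hold. Property (M) asks that the infima defining the $R_\lambda f$ can be restricted to compact sets, and it holds because closed balls in $X\times\mr^n$ are compact. The point $o$ is the only configuration of locally finite energy, so (C) holds and $\alpha(f)=1$. But $u_\ep=(0,r_\ep)$ has zero energy as soon as $G/\ep\subset B_{r_\ep}$.
\end{proof}

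\end{document}
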